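# A short proof of the optimal treewidth bound for excluding disjoint cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a disjoint union of $r$ cycles with $h$ vertices in total. We give a short, elementary proof that every graph with no $H$ minor has treewidth at most $2h+O(r\log r)$. This implies the bound of Hatzel, Liu, Reed and Wiederrecht, and recovers the optimal order of magnitude obtained by Joret and Micek. The proof replaces cycle lengths by an edge colouring, and then finds a hitting set by a dimension count over $\mathbb F_2$.

## 1. Introduction

Graphs are finite and simple unless stated otherwise, "disjoint" means vertex-disjoint, and logarithms are to base 2. Throughout, $H$ is a disjoint union of $r\ge1$ cycles, $h=|V(H)|$, and $f(H)$ is the maximum treewidth of a graph with no $H$ minor.

### Previous results

Gollin, Hendrey, Oum and Reed [6] proved that $f(H)\le \frac32h+O(r^2\log r)$. Using brambles, Hatzel, Liu, Reed and Wiederrecht [7] proved that there is an absolute constant $c$ such that
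$$f(H)\le c\,h\log(r+1)+c\,r\log r\log \ell \tag{1}$$
whenever all cycles of $H$ have length at most $\ell$. Joret and Micek [8] improved this, for $r\geq 2$, to
$$f(H)\le 6h+10r\log r+10r\log\log r+40r .$$
The order $h+r\log r$ is best possible, as complete graphs and cubic expanders of large girth show.

The argument of Joret and Micek is a short reduction to the following statement.

> (∗) If a graph has no cycle with length in $[\ell,6\ell]$ and no $r$ disjoint cycles of length at least $\ell$, then some set of $O(r\log r)$ vertices meets all its cycles of length at least $\ell$.

The difficulty lies in (∗), which they obtain by inspecting the proof of the Erdős–Pósa theorem for long cycles by Mousset, Noever, Škorić and Weissenberger [9]. That proof takes several pages. It projects cycles onto a subcubic subgraph and relates their lengths to their projections by induction. It then builds a "$\pi$-preserving" set, using the structure of a neighbourhood of a shortest cycle, Menger's theorem and a case analysis.

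### What is new

We give a complete proof that needs none of this machinery, and no brambles. Beyond elementary textbook facts, it uses only the classical Erdős–Pósa theorem.

**Theorem (Erdős and Pósa [3]).** *There is a constant $c_0$ such that, for every $r\ge1$, every graph without $r$ disjoint cycles has a set of at most $g(r):=c_0r\log r$ vertices meeting all its cycles.*

We need only the easy case of maximum degree four. The appendix proves what we use of it directly.

**Theorem 1.** *If $H$ is a disjoint union of $r$ cycles with $h$ vertices in total, then*
$$f(H)\le 2h+9g(r).$$

Since $\log(r+1)\ge1$ and $\log\ell\ge1$, Theorem 1 gives (1) with $c=\max\{2,9c_0\}$.

The contribution is the proof, which replaces (∗) by two short lemmas. The first says that a gap in the cycle lengths yields an edge colouring in which "short" means exactly "monochromatic". The second is an Erdős–Pósa theorem for non-monochromatic cycles in an arbitrary edge colouring, where lengths play no role. As a by-product, the coefficient of $h$ drops from 6 to 2. We do not optimise the coefficient of $r\log r$, which is larger than in [8].

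### Borrowed ideas

The deduction of Theorem 1 from the two lemmas is the reduction of Joret and Micek [8]. Taking a maximal subgraph of bounded degree goes back to Erdős and Pósa [3] and Simonovits [11], and was applied to long cycles in [5, 9]. Allowing degree four in such a subgraph is reminiscent of the ear decompositions in [1]. Shortcutting a very long cycle, and rerouting a cycle through the maximal subgraph while tracking parities, both have precedents in [9].

## 2. The proof

Edge colourings are arbitrary: they need not be proper and may use any number of colours.

**Lemma 2.** *Let $\ell\ge3$ be an integer, and let $G$ be a graph having no cycle with length in $[\ell,2\ell)$. Then the edges of $G$ can be coloured so that a cycle is monochromatic if and only if its length is less than $\ell$.*

*Proof.* Call a cycle *short* if its length is less than $\ell$, and *long* otherwise. For edges $e,e'$, write $e\sim e'$ if $e=e'$ or some short cycle contains both.

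This relation is transitive. Indeed, the union of two short cycles that share an edge is 2-connected and has fewer than $2\ell$ vertices. Any two of its edges therefore lie on a common cycle of length less than $2\ell$, and this cycle is short by hypothesis. Give each equivalence class its own colour. Then every short cycle is monochromatic.

Suppose that some long cycle is monochromatic, and let $C$ be a shortest such cycle, say a red one. Its length $|C|$ is at least $2\ell$, so it has vertices $u,v$ whose distance $d_C(u,v)$ along $C$ is $\ell$. An edge of $C$ at $u$ and an edge of $C$ at $v$ lie on a common short cycle, which is red. So there is a red $u$–$v$ path of length less than $d_C(u,v)$.

Cut this path at its vertices on $C$. By the triangle inequality, one of the pieces, with ends $x$ and $y$ say, has length less than $d_C(x,y)$. This piece and a longest $x$–$y$ arc of $C$ form a red cycle of length less than $|C|$ and greater than $|C|/2\ge\ell$. This contradicts the choice of $C$. ∎

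We view edge sets as vectors over $\mathbb F_2$ and identify a cycle with its edge set. The *cycle space* of a graph $F$ consists of the subsets of $E(F)$ that have even degree at every vertex. Its dimension, the *cycle rank*, is $|E(F)|-|V(F)|$ plus the number of components of $F$. This is also the least number of edges whose deletion leaves a forest.

**Lemma 3.** *If an edge-coloured graph $G$ has no $r$ disjoint non-monochromatic cycles, then some set of at most $9g(r)$ vertices meets all its non-monochromatic cycles.*

*Proof.* Let $F$ be a maximal subgraph of $G$, possibly empty, that has all degrees in $\{2,3,4\}$ and has no monochromatic cycle. Let $\rho$ be its cycle rank. As $F$ has no $r$ disjoint cycles, some set of at most $g(r)$ vertices meets all its cycles. Deleting at most three edges at each of these vertices destroys all cycles, so $\rho\le3g(r)$. We find a hitting set $B\cup P$ of size at most $3\rho$.

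Let $B$ be the set of vertices of degree at least three in $F$. Then
$$|B|\le\sum_{v\in V(F)}(\deg_F v-2)=2\bigl(|E(F)|-|V(F)|\bigr)\le2\rho .$$

For $A\subseteq E(G)$, define a vector $\partial A$, indexed by pairs of a vertex $v$ and a colour $i$, by
$$(\partial A)(v,i)=\text{the number of edges of $A$ at $v$ with colour $i$}\pmod 2 .$$
The map $\partial$ is linear. For a cycle $C$, the nonzero entries of $\partial C$ occur exactly at the vertices where $C$ changes colour. In particular, $\partial C=0$ if and only if $C$ is monochromatic.

Let $W$ be the image under $\partial$ of the cycle space of $F$. Since $\dim W\le\rho$, there is a set of at most $\rho$ coordinates $(v,i)$ such that every nonzero vector of $W$ is nonzero in one of them: take the pivots of an echelon basis. Let $P$ be the set of vertices appearing in these coordinates.

Let $C$ be a non-monochromatic cycle of $G$ that avoids $B$. We show that $C$ meets $P$.

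If $C$ had at most one vertex in $F$, then $F\cup C$ would have all degrees in $\{2,3,4\}$, and its only new cycle would be $C$. This would contradict maximality. So $C$ has at least two vertices in $F$. Cutting $C$ at all its vertices in $F$ splits it into edges of $F$ and paths $Q_1,\dots,Q_m$, where $m\ge0$ and each $Q_j$ meets $F$ exactly in its two ends.

These ends have degree two in $F$, so $F\cup Q_j$ has all degrees in $\{2,3,4\}$. By maximality it contains a monochromatic cycle $D_j$. This cycle does not lie in $F$, so it contains all of $Q_j$. The edges outside $F$ therefore cancel in the sum
$$Z=C+D_1+\dots+D_m ,$$
and $Z$ belongs to the cycle space of $F$. As $\partial D_j=0$ for every $j$, we get $\partial C=\partial Z\in W$. Since $\partial C\ne0$, it is nonzero in one of the chosen coordinates, and so $C$ meets $P$. ∎

We also use the known fact [2, 4] that, for $\ell\ge3$,
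$$\text{a graph with no cycle of length at least $\ell$ has treewidth at most $\ell-2$.} \tag{2}$$
To see this, take a depth-first search tree of each component. Every edge joins a vertex to one of its $\ell-2$ nearest ancestors. So the bags consisting of a vertex and its (up to) $\ell-2$ nearest ancestors form a tree-decomposition.

**Proof of Theorem 1.** Let $\ell_1\ge\dots\ge\ell_r$ be the lengths of the cycles of $H$, and let $G$ have no $H$ minor. For $i=1,2,\dots,r$ in turn, delete from the current graph the vertices of a cycle with length in $[\ell_i,2\ell_i)$. Since $G$ has no $H$ minor, at some step $j\le r$ there is no such cycle. Stop there, and let $G'$ be the remaining graph.

The graph $G'$ has no $r$ disjoint cycles of length at least $\ell_j$, since together with the deleted cycles these would give an $H$ minor. Colour $G'$ by Lemma 2 with $\ell=\ell_j$. By Lemma 3, deleting at most $9g(r)$ further vertices leaves no cycle of length at least $\ell_j$. Deleting a vertex lowers treewidth by at most one, so (2) gives
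$$\operatorname{tw}(G)\le 2(\ell_1+\dots+\ell_{j-1})+9g(r)+\ell_j-2\le 2h+9g(r). \qquad ∎$$

## 3. Two by-products

**Long cycles.** Take $\ell_1=\dots=\ell_r=\ell$ in the last proof. It shows that every graph has either $r$ disjoint cycles of length at least $\ell$, or a set of at most $2(r-1)\ell+9g(r)$ vertices meeting all such cycles. This is the $O(r\ell+r\log r)$ theorem of [9], with $2(r-1)\ell$ in place of their term $6r\ell$.

**Cycles through prescribed vertices.** Given $S\subseteq V(G)$, give each edge incident with $S$ its own colour, and give all other edges one further colour. The non-monochromatic cycles are then exactly the cycles meeting $S$. So Lemma 3 also gives the theorem of Pontecorvi and Wollan [10]: there are either $r$ disjoint cycles meeting $S$, or $O(r\log r)$ vertices meeting all such cycles.

## Appendix: avoiding the Erdős–Pósa theorem

The Erdős–Pósa theorem was used only to bound $\rho$ in Lemma 3. The following standard argument does this directly. Since the hitting set in Lemma 3 has size at most $3\rho$, it gives a proof from first principles of the explicit bound
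$$f(H)\le 2h+36\,r\log(12r).$$
As $r\le h/3$, this bound also implies (1).

**Proposition 4.** *A multigraph of maximum degree at most four without $r$ disjoint cycles has cycle rank $\rho\le12r\log(12r)$.*

Here loops and pairs of parallel edges count as cycles.

*Proof.* Assume $\rho\ge1$. Repeatedly delete vertices of degree at most one and suppress loopless vertices of degree two. This changes neither the cycle rank nor the maximum number of disjoint cycles.

The resulting multigraph has a loop, or it is loopless with minimum degree at least three. In the second case it has $n\le 2(|E|-|V|)\le2\rho$ vertices, and breadth-first search (the Moore bound) finds a cycle of length at most $2\log n$. In both cases there is a cycle with at most $2\log(2\rho)$ vertices. Delete these vertices. Each deletion lowers the cycle rank by at most three.

Repeat the whole procedure until the cycle rank is zero. The rank never increases and there are fewer than $r$ rounds, so $\rho\le6r\log(2\rho)$. With $x=2\rho$ and $a=12r$, this says $x/\log x\le a$. The function $x/\log x$ is increasing for $x\ge3$, and it exceeds $a$ at $x=2a\log a$ because $2\log a<a$. Hence $\rho\le a\log a$. ∎
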